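\documentclass[aps,prx,onecolumn,longbibliography]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\kB}{k_{\mathrm B}}
\newcommand{\Da}{D_{\mathrm a}}
\newcommand{\ta}{\tau_{\mathrm a}}
\newcommand{\pa}{p_{\mathrm a}}
\newcommand{\pid}{p_{\mathrm a}^{\mathrm{id}}}
\newcommand{\Vp}{V_{\mathrm p}}
\newcommand{\Pe}{\operatorname{Pe}}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathbb E_u}
\newcommand{\dd}{\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eqav}[1]{\langle #1\rangle_{\mathrm{eq}}}

\begin{document}

\title{Equation of state for the irreversibility of active matter at arbitrary density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trajectories of interacting self-propelled particles break time-reversal symmetry even when the propulsion itself is hidden. Dabelow and Eichhorn proposed that the rate of this irreversibility is proportional to the swim pressure in a dilute suspension of active Ornstein-Uhlenbeck particles (AOUPs). We remove the restrictions to low density and to Gaussian propulsion. For AOUPs we prove a law that is exact at every density and activity, including phase-separated states. It gives the irreversibility in terms of the swim pressure and the mean-square displacement, and it implies a sharp bound by the pressure alone. For weak, persistent propulsion in a finite box we prove that the irreversibility is a function of the swim pressure at any density, for AOUPs, active Brownian particles and run-and-tumble particles. This function does not depend on the interaction potential. It is a parabola for AOUPs and approaches a tent for the other two models at large P\'eclet number. Finally, a binary-collision calculation replaces the constant in the dilute law by an explicit function of the persistence time. This function is close to the proposed constant at the one persistence time that was simulated.
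\end{abstract}

\maketitle

\section{Introduction}

An equation of state lets one infer a quantity that is hard to measure from others that are easy to measure. Away from equilibrium, one of the hardest quantities to measure is the irreversibility $\sigma$, the rate at which observed trajectories become distinguishable from their time reverses. For driven Brownian particles it equals the entropy production \cite{Seifert}. For active particles this identification is lost, because an observer usually records positions but not the propulsion. The positions alone are not Markovian, and their path probability is an average over all histories of the hidden drive.

For active Ornstein-Uhlenbeck particles (AOUPs) this average is Gaussian. It yields $\sigma$ as a memory integral over force-velocity correlations \cite{DBE,Caprini}, and expansions for short persistence times are known \cite{Fodor,Martin}. Much less is known for active Brownian particles (ABPs) and run-and-tumble particles (RTPs). Knight, Kaveh and Pruessner \cite{KKP} and Knight and Pruessner \cite{KP} developed a series in the propulsion strength for a single particle, and obtained its leading term for an RTP in a harmonic trap. On the thermodynamic side, the swim pressure $\pa$ is well understood \cite{Takatori,Solon}, recently also for ideal gases in finite boxes \cite{Li}. Dabelow and Eichhorn \cite{DE} connected the two subjects. For $N$ repulsive AOUPs of volume $\Vp$ and persistence time $\ta$, at temperature $T$ and small packing fraction $\phi$, they obtained
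\begin{equation}
\label{eq:DE}
\sigma\simeq c_d\,\frac{\Vp N\pa}{\kB T\ta}
\end{equation}
with $c_d=2^{d-2}$ in $d=2,3$ dimensions. They added a heuristic correction for motility-induced phase separation (MIPS). Their relations lose accuracy at intermediate densities in $d=3$, and they left ABPs and RTPs open.

Here we derive relations between $\sigma$ and $\pa$ that need no expansion in the density. We first give an exact law for AOUPs at all parameter values (Sec.~\ref{sec:exact}). We then prove an equation of state for all three models, valid when the propulsion force is weak and persistent (Sec.~\ref{sec:eos}). It holds to all orders in both the density and the P\'eclet number. The reason is that reversing time has, statistically, the same effect as multiplying each particle's propulsion by a number fixed by the swim pressure. Last, we return to the dilute gas (Sec.~\ref{sec:dilute}). We find that Eq.~\eqref{eq:DE} has the right form but that $c_d$ is not a constant, and we explain why the simulations of Ref.~\cite{DE} agreed with $2^{d-2}$. The first two results are proved. The third is a leading-order kinetic-theory calculation.

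\section{Model}

We place $N\ge2$ identical particles of radius $R$ in a periodic cubic box of volume $V$ in $d=2$ or $3$ dimensions, so that $\phi=N\Vp/V$. Their positions obey
\begin{equation}
\label{eq:LE}
\dot{\bm x}_i=\bm F_i(\bm x)+\bm v_i+\sqrt{2D}\,\bm\xi_i,
\qquad
\bm F_i=-\frac1\gamma\nabla_i\sum_{j(\ne i)}U(|\bm x_i-\bm x_j|).
\end{equation}
Here $\gamma$ is the friction coefficient, $D=\kB T/\gamma>0$, and the $\bm\xi_i$ are independent unit white noises. The pair potential is a smooth function of the separation vector, with range less than half the box length. It may be arbitrarily high and steep, and it need not be repulsive. Displacements are always unwrapped across the periodic boundaries.

The propulsion velocities $\bm v_i$ are stationary Markov processes, independent of each other and of the thermal noise. For AOUPs they are Ornstein-Uhlenbeck processes. For ABPs and RTPs they have fixed modulus $v_0$. The direction of an ABP diffuses with coefficient $1/[(d-1)\ta]$, and that of an RTP is redrawn uniformly at rate $1/\ta$. In all three models
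\begin{equation}
\label{eq:v}
\dd\bm v_i=-\frac{\bm v_i}{\ta}\,\dd t+\dd\bm{\mathcal M}_i,
\qquad
\av{|\bm v_i|^2}=v_0^2=\frac{d\Da}{\ta},
\end{equation}
where $\bm{\mathcal M}_i$ is a martingale with $\av{|\bm{\mathcal M}_i(t)|^2}=2v_0^2t/\ta$. This defines the active diffusivity $\Da$. The law of $\bm v_i$ is invariant under time reversal, rotations and a change of sign. We use the parameters
\begin{equation}
\Pe=\sqrt{\Da/D},\qquad s=\sqrt{1+\Pe^2},\qquad \tau_*=\frac{\ta}{s},\qquad
\ell=\sqrt{D\ta},\qquad \varepsilon=\frac{v_0R}{D}=\sqrt d\,\Pe\frac R\ell .
\end{equation}
The P\'eclet number is defined as in Ref.~\cite{DE}. It differs from $\varepsilon$, which is the propulsion force in units of $\kB T/R$. A weak force can have a large $\Pe$ if it is persistent.

\section{Steady-state irreversibility and pressure}

\subsection{Irreversibility of trajectories}

Let $P$ be the probability of the position trajectories on $[0,\tau]$, and let $\tilde{\bm x}(t)=\bm x(\tau-t)$. The irreversibility is
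\begin{equation}
\label{eq:sigma}
\sigma=\lim_{\tau\to\infty}\frac{\av{\Sigma}}{\tau},
\qquad
\Sigma=\ln\frac{P[\bm x]}{P[\tilde{\bm x}]} .
\end{equation}
As in Ref.~\cite{DE}, the initial propulsion is independent of the initial positions. We draw the latter from the Boltzmann distribution, and the system then relaxes to its unique steady state. For ABPs and RTPs, our statements about $\sigma$ hold for both the upper and the lower limit in Eq.~\eqref{eq:sigma}.

The average over the hidden propulsion factorizes over the particles. For a velocity signal $\bm y(t)$ define
\begin{equation}
\label{eq:W}
\W[\bm y]=\ln\E\exp\left[\frac1{2D}\int_0^\tau\bm u\cdot\bm y\,\dd t-\frac1{4D}\int_0^\tau|\bm u|^2\dd t\right],
\end{equation}
where $\E$ averages over an independent copy $\bm u$ of the propulsion of one particle. Thus $\W$ is the log-likelihood that $\bm y$ comes from a free active particle rather than a free passive one. Appendix~\ref{app:path} shows that
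\begin{equation}
\label{eq:Sigma}
\Sigma=\sum_{i=1}^N\big(\W[\bm\alpha_i]-\W[\bm\beta_i]\big),
\qquad
\bm\alpha_i=\dot{\bm x}_i-\bm F_i,\qquad \bm\beta_i=\dot{\bm x}_i+\bm F_i .
\end{equation}
This is the many-particle form of the expression that is expanded in cumulants in Ref.~\cite{KP}. We will not expand it. The signal $\bm\alpha_i=\bm v_i+\sqrt{2D}\,\bm\xi_i$ is that of a free particle, so the interactions enter $\sigma$ only through the statistics of $\bm\beta_i$.

\subsection{Pressure}

The swim pressure is the virial of the propulsion forces. In a periodic box it takes the form \cite{Solon,DE}
\begin{equation}
\pa=\pid+\frac{\gamma\ta}{dV}\sum_i\av{\bm F_i\cdot\bm v_i},
\qquad
\pid=\frac{N\gamma\Da}{V}.
\end{equation}
We introduce a reduced pressure and a unit of irreversibility,
\begin{equation}
\label{eq:q}
q=\frac{\pa}{\pid}=1+\frac{\av{\bm F_i\cdot\bm v_i}}{v_0^2},
\qquad
\sigma_0=\frac{Nv_0^2}{D}=\frac{dV\pid}{\kB T\ta}.
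\end{equation}
If the propulsion were visible, the entropy production would be $\sigma_0q$ or $\sigma_0(1-q)$, depending on whether $\bm v_i$ is taken to be even or odd under time reversal. Hiding variables cannot increase the irreversibility (compare Ref.~\cite{DBE}), so
\begin{equation}
\label{eq:min}
0\le\sigma\le\sigma_0\min(q,1-q).
\end{equation}
Appendix~\ref{app:path} includes the short proof.

\section{Thermodynamics of irreversibility}

\subsection{Exact law for AOUPs}
\label{sec:exact}

For AOUPs, the best estimate of the current propulsion from past positions is proportional to the moving average of $\bm\alpha_i$ over the time $\tau_*$. We denote such averages by
\begin{equation}
\label{eq:bar}
\overline{\bm y}(t)=\int_0^\infty\frac{\dd t'}{\tau_*}\,e^{-t'/\tau_*}\,\bm y(t-t').
\end{equation}
Because of this, the correlation between $\overline{\dot{\bm x}}_i$ and $\overline{\bm\alpha}_i$ reduces to the swim pressure, and the forces can be eliminated from $\sigma$ altogether. Appendix~\ref{app:exact} carries this out and yields our first main result,
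\begin{equation}
\label{eq:exact}
\sigma=\frac{dV}{\kB T\ta}\left[\pa-\pid\,\frac{\Delta_*^2}{2dD\ta}\right],
\qquad
\Delta_*^2=\int_0^\infty\frac{\dd t}{\tau_*}\,e^{-t/\tau_*}\av{|\bm x_i(t)-\bm x_i(0)|^2}.
\end{equation}
There is no error term. The law holds for every $N$, $V$, $U$, $\Pe$ and $\ta$, and so it covers intermediate densities and MIPS. Besides the pressure it needs only the steady-state mean-square displacement at times of order $\tau_*$. It resembles the Harada-Sasa equality \cite{HS}, with a static pressure in place of the response function.

The same calculation gives the equivalent forms
\begin{subequations}
\label{eq:forms}
\begin{align}
\frac\sigma{\sigma_0}
&=q(1-q)-\frac{1-s^{-2}}{v_0^2}\,\av{|\overline{\dot{\bm x}}_i-q\,\overline{\bm\alpha}_i|^2}
\label{eq:var}\\
&=1-q-\frac{1-s^{-2}}{v_0^2}\,\av{|\overline{\bm F}_i|^2}.
\label{eq:force}
\end{align}
\end{subequations}
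The first implies a bound by state variables alone, which is stronger than Eq.~\eqref{eq:min}:
\begin{equation}
\label{eq:bound}
\sigma\le\frac{dV\pa}{\kB T\ta}\left(1-\frac{\pa}{\pid}\right)\le\frac{\sigma_0}{4}.
\end{equation}
The gap in the first inequality measures how unevenly the particles are slowed down. In the extreme case where a fraction $q$ moves freely and the rest is frozen, the two terms in Eq.~\eqref{eq:var} cancel. This is the mechanism by which arrested clusters lower $\sigma$, as observed in Ref.~\cite{DE}.

As a check, the derivation also applies to one particle in a harmonic trap with relaxation rate $k$. There both $q$ and $\Delta_*^2/(2dD\ta)$ equal $1/(1+k\ta)$. Hence $\sigma=0$, in agreement with Ref.~\cite{trap}.

\subsection{Equation of state for AOUPs, ABPs and RTPs}
\label{sec:eos}

We now consider weak propulsion forces, $\varepsilon\ll1$, at any density. A particle then drifts with mean velocity $q\bm v_i$, and the mean of $\bm F_i$ is $(q-1)\bm v_i$. The signal $\bm\beta_i$ therefore has drift $(2q-1)\bm v_i$, up to a small term required by momentum conservation. Its noise keeps the bare strength $2D$, because in equilibrium $\bm\beta_i$ is, up to sign, the thermal noise of the reversed trajectory.

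This suggests comparing $\bm\beta_1$ with a signal that contains no interactions,
\begin{equation}
\label{eq:yq}
\bm y^q=(2q-1)\,\bm v_1+\frac{2(1-q)}{N-1}\sum_{j=2}^N\bm v_j+\sqrt{2D}\,\bm\xi,
\qquad 0\le q\le1,
\end{equation}
and defining
\begin{equation}
\label{eq:g}
g_N(q)=\frac D{v_0^2}\lim_{\tau\to\infty}\frac{\av{\W[\bm y^1]}-\av{\W[\bm y^q]}}{\tau}.
\end{equation}
We write $g_\infty$ when the sum in Eq.~\eqref{eq:yq} is omitted. Measuring time in units of $\ta$ and length in units of $\ell$ shows that $g_N$ depends only on $q$, $\Pe$, $N$, $d$ and the propulsion model.

Our second main result is that this comparison becomes exact. Fix $N$, $V/R^d$, the potential in units of $\kB T$ and $R$, and any $\Pe_0>0$. Then there is a constant $C$ such that, for all three models, all $\Pe\ge\Pe_0$ and all sufficiently small $\varepsilon$,
\begin{equation}
\label{eq:eos}
\left|\frac\sigma{\sigma_0}-g_N\!\left(\frac{\pa}{\pid}\right)\right|\le C\varepsilon^{1/7}.
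\end{equation}
The density and the potential thus affect $\sigma/\sigma_0$ only through the reduced swim pressure. The limit $\varepsilon\to0$ is reached, for example, by increasing $\ta$ at fixed $D$ and $\Da$. In the same regime
\begin{equation}
\label{eq:einstein}
|q-\lambda|\le C\varepsilon,
\end{equation}
where $\lambda D$ is the long-time self-diffusion coefficient of the passive suspension in the same box. This is an Einstein relation. Appendix~\ref{app:eos} proves both statements. We have not tried to optimize the exponent $1/7$.

Appendix~\ref{app:g} determines the shape of the equation of state. The function $g_\infty$ is concave and symmetric about $q=1/2$. It vanishes at $q=0$ and $q=1$ and is positive in between. Finite-size corrections obey $|g_N-g_\infty|\le(1-q)/\sqrt{N-1}$. For AOUPs we find the closed form
\begin{equation}
\label{eq:gOU}
g_N(q)=\left(1-\frac1s\right)(1-q)\,\frac{Nq-1}{N-1}.
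\end{equation}
For large $N$, Eq.~\eqref{eq:eos} then reads
\begin{equation}
\label{eq:parabola}
\sigma\simeq\left(1-\frac1{\sqrt{1+\Pe^2}}\right)\frac{dV\pa}{\kB T\ta}\left(1-\frac{\pa}{\pid}\right)
\qquad\text{(AOUPs)}.
\end{equation}
At large $\Pe$ this saturates the first inequality in Eq.~\eqref{eq:bound}, which is therefore sharp.

For ABPs and RTPs at large $\Pe$ we find
\begin{equation}
\label{eq:gtent}
\min(q,1-q)-\frac{C'}{\sqrt{\ln\Pe}}\le g_\infty(q)\le\min(q,1-q),
\end{equation}
with a numerical constant $C'$. As $N$ and $\Pe$ grow, the equation of state thus approaches
\begin{equation}
\label{eq:tent}
\sigma\simeq\frac{dV}{\kB T\ta}\,\min\big(\pa,\ \pid-\pa\big)
\qquad\text{(ABPs, RTPs)}.
\end{equation}
These particles saturate Eq.~\eqref{eq:min}. At $q=1/2$ they approach $\sigma_0/2$, twice the largest value available to any AOUP suspension with the same $N$, $D$, $\Da$ and $\ta$. The difference arises because an AOUP can account for the reduced drift of the reversed signal by swimming more slowly, whereas a particle of fixed speed cannot.

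\subsection{Low density}
\label{sec:dilute}

We finally compute the coefficient in Eq.~\eqref{eq:DE} for hard AOUPs. For weak forces we insert the known hard-sphere and hard-disk result $\lambda\simeq1-2\phi$ \cite{Ackerson,Hanna} into Eq.~\eqref{eq:parabola}. This gives
\begin{equation}
\label{eq:cweak}
c_d=2d\left(1-\frac1{\sqrt{1+\Pe^2}}\right)\qquad(\varepsilon\to0).
\end{equation}
In particular, $\sigma$ is of order $\Pe^4$ at small $\Pe$, whereas a constant $c_d$ would give $\Pe^2$.

The high-activity simulations of Ref.~\cite{DE} belong to the opposite regime, $\Pe\to\infty$ at fixed $\ell/R$. Colliding particles then slide around each other deterministically, and Eq.~\eqref{eq:force} can be evaluated for a single collision. With the usual kinetic-theory assumption of uncorrelated incoming pairs, Appendix~\ref{app:dilute} gives our third main result,
\begin{equation}
\label{eq:cstrong}
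c_d=d\left[1-\int_0^\infty\!\dd\zeta\,\pi_d(\zeta)\int_0^\infty\!\dd z\,e^{-z}\,
k_d\!\left(\frac{z\zeta\ell}{\sqrt2R}\right)\right]\qquad(\Pe\to\infty).
\end{equation}
Here $\pi_d(\zeta)\propto\zeta^{d+1}e^{-\zeta^2/2}$ is a probability density, and $k_d$ is the normalized force autocorrelation in Eq.~\eqref{eq:k}. The coefficient increases strictly with $\ell/R$. For $\ell\ll R$ it behaves as $c_2\simeq2\ell/(\sqrt\pi R)$ and $c_3\simeq6\ell/(\sqrt\pi R)$. For $\ell\gg R$ it tends to $d$.

All simulations in Ref.~\cite{DE} used $\ta=4R^2/(3D)$, that is, $\ell^2=4R^2/3$. At this point, a quadrature of Eq.~\eqref{eq:cstrong} by hand gives
\begin{equation}
\label{eq:numbers}
c_2\approx1.05,\qquad c_3\approx2.05 .
\end{equation}
Both values are within about five percent of $2^{d-2}$. Equation~\eqref{eq:cstrong} thus accounts, without adjustable parameters, for the agreement reported there at low density and high activity. It also predicts that this agreement is lost for much shorter or much longer persistence times.

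\section{Discussion and conclusions}

The link between irreversibility and swim pressure proposed in Ref.~\cite{DE} extends to arbitrary density. For AOUPs it is the exact law~\eqref{eq:exact}, in which one further observable appears. For weak, persistent propulsion the pressure alone suffices, and the same is true for ABPs and RTPs. Reference~\cite{DE} expected other propulsion models to differ mainly in a numerical prefactor. Equations~\eqref{eq:parabola} and~\eqref{eq:tent} show that beyond the dilute limit the functional form changes too, although the three models have the same propulsion autocorrelation.

The results have different ranges of validity. Equations~\eqref{eq:exact}--\eqref{eq:bound} hold without restriction on the parameters, but only for AOUPs. Equation~\eqref{eq:eos} covers all three models, but its constant depends on the box and on the potential. The limit of weak forces is therefore taken before the limits of large systems and hard cores, and we make no claim that it describes MIPS. Equation~\eqref{eq:cstrong} rests on the binary-collision approximation, for which we give no rigorous error bound.

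Existing simulation codes could test these predictions. One could vary $D\ta/R^2$ in the dilute gas, or record $\Delta_*^2$ across the MIPS transition. The main open problem is to establish the equation of state with the thermodynamic limit taken first. The coarse-graining step of our proof is already uniform in $N$, so what is missing is a uniform version of the estimates in Appendices~\ref{app:corrector}--\ref{app:pressure}.

\appendix

\section{Derivation of relations~(\ref{eq:Sigma}) and~(\ref{eq:min})}
\label{app:path}

Let $P_{\mathrm{eq}}$ be the stationary path probability of the passive system, $\bm v_i=0$. It is invariant under time reversal, and under it the $\bm\alpha_i$ are independent thermal noises. We apply Girsanov's formula for given propulsion histories and then average over these independent histories. This gives
\begin{equation}
\label{eq:girsanov}
\frac{\dd P}{\dd P_{\mathrm{eq}}}=\prod_ie^{\W[\bm\alpha_i]}.
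\end{equation}
Time reversal maps $\bm\alpha_i(t)$ to $-\bm\beta_i(\tau-t)$. By the symmetries of $\bm u$, the functional $\W$ is unchanged when its argument changes sign or is reversed in time. Equation~\eqref{eq:Sigma} follows. It also follows that the $\bm\beta_i$ are independent thermal noises under $P_{\mathrm{eq}}$.

By Bayes' rule, the normalized weight in Eq.~\eqref{eq:W} with $\bm y=\bm\alpha_i$ is the conditional law of $\bm v_i$ given all position trajectories. Jensen's inequality for this law gives
\begin{equation}
\av{\W[\pm\bm\beta_i]-\W[\bm\alpha_i]}\ge\frac1{2D}\int_0^\tau\av{\bm v_i\cdot(\pm\bm\beta_i-\bm\alpha_i)}\,\dd t .
\end{equation}
Since $\bm\beta_i-\bm\alpha_i=2\bm F_i$ and $\bm\beta_i+\bm\alpha_i=2\dot{\bm x}_i$, the two signs give the two upper bounds in Eq.~\eqref{eq:min}. The lower bound holds because $\av\Sigma$ is a relative entropy. In particular, $0\le q\le1$.

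We will also use the likelihood-ratio formula of filtering theory \cite{LS},
\begin{equation}
\label{eq:filter}
\W[\bm y]=\frac1{2D}\int_0^\tau\hat{\bm u}\cdot\bm y\,\dd t-\frac1{4D}\int_0^\tau|\hat{\bm u}|^2\dd t .
\end{equation}
Here $\hat{\bm u}(t)$ is the mean of $\bm u(t)$ under the weight in Eq.~\eqref{eq:W} restricted to $[0,t]$, and the first integral is of It\^o type. For all signals considered here, the drift of $\bm y$ and the estimate $\hat{\bm u}$ are bounded in mean square. Hence $\av\W$ has a bounded derivative with respect to $\tau$, and long-time limits may be taken along multiples of any fixed time step.

\section{Derivation of relations~(\ref{eq:exact}) and~(\ref{eq:forms})}
\label{app:exact}

For AOUPs, $\hat{\bm u}$ obeys the Kalman-Bucy equations \cite{LS}
\begin{equation}
\dot{\hat{\bm u}}=-\frac{\hat{\bm u}}{\ta}+a\,(\bm y-\hat{\bm u}),
\qquad
\dot a=-\frac{2a}{\ta}+\frac{\Pe^2}{\ta^2}-a^2 .
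\end{equation}
The gain $a$ converges exponentially to $(s-1)/\ta$. After a transient, which contributes a bounded amount to $\av\W$, we therefore have
\begin{equation}
\label{eq:uhat}
\hat{\bm u}=(1-1/s)\,\overline{\bm y}.
\end{equation}
It\^o's formula for $|\hat{\bm u}|^2$ gives $a\av{\hat{\bm u}\cdot\bm y}=(s/\ta)\av{|\hat{\bm u}|^2}-dDa^2$ in the steady state. Inserting this into Eq.~\eqref{eq:filter} yields
\begin{equation}
\label{eq:WOU}
\lim_{\tau\to\infty}\frac{\av{\W[\bm y]}}\tau=\frac{1-s^{-2}}{4D}\av{|\overline{\bm y}|^2}-\frac{d(s-1)}{2\ta}.
\end{equation}
We drop the particle index and use $\bm\beta=2\dot{\bm x}-\bm\alpha$ in Eq.~\eqref{eq:Sigma}. The result is
\begin{equation}
\label{eq:quad}
\frac\sigma{\sigma_0}=\frac{1-s^{-2}}{v_0^2}\Big[\av{\overline{\dot{\bm x}}\cdot\overline{\bm\alpha}}-\av{|\overline{\dot{\bm x}}|^2}\Big],
\end{equation}
which is equivalent to the memory integral of Refs.~\cite{DBE,Caprini,DE}.

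Consider the first term. The vector $\overline{\dot{\bm x}}$ depends only on past positions, and the conditional mean of $\bm v$ given these positions is $(1-1/s)\overline{\bm\alpha}$. Thus
\begin{equation}
\av{\overline{\dot{\bm x}}\cdot\bm v}=(1-1/s)\av{\overline{\dot{\bm x}}\cdot\overline{\bm\alpha}}.
\end{equation}
On the other hand, $\av{\dot{\bm x}\cdot\bm v}=qv_0^2$. By Eqs.~\eqref{eq:v} and~\eqref{eq:bar}, stationarity of $\av{\overline{\dot{\bm x}}\cdot\bm v}$ then requires
\begin{equation}
\frac{qv_0^2}{\tau_*}=\left(\frac1{\tau_*}+\frac1\ta\right)\av{\overline{\dot{\bm x}}\cdot\bm v}.
\end{equation}
The same two steps apply with $\bm\alpha$ in place of $\dot{\bm x}$ and $1$ in place of $q$. Hence
\begin{equation}
\label{eq:proj}
\av{\overline{\dot{\bm x}}\cdot\overline{\bm\alpha}}=q\,\av{|\overline{\bm\alpha}|^2},
\qquad
\av{|\overline{\bm\alpha}|^2}=\frac{v_0^2}{1-s^{-2}}=\frac{dD\ta}{\tau_*^2}.
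\end{equation}
The first identity can also be obtained from the Novikov relation in Ref.~\cite{DE}, where that relation is applied after a low-density approximation. Equations~\eqref{eq:forms} follow from Eqs.~\eqref{eq:quad} and~\eqref{eq:proj} by expanding the squares, with $\bm F=\dot{\bm x}-\bm\alpha$.

For the second term, let $\Delta^2(t)$ be the mean-square displacement. An integration by parts shows that $\tau_*\overline{\dot{\bm x}}(0)$ is the average of $\bm x(0)-\bm x(-t)$ over an exponentially distributed time $t$ of mean $\tau_*$. Therefore $2\tau_*^2\av{|\overline{\dot{\bm x}}|^2}$ is the average of
\begin{equation}
\Delta^2(t)+\Delta^2(t')-\Delta^2(|t-t'|)
\end{equation}
over two independent such times. The difference $|t-t'|$ has the same exponential distribution, so $\av{|\overline{\dot{\bm x}}|^2}=\Delta_*^2/(2\tau_*^2)$. Equation~\eqref{eq:quad} becomes $\sigma/\sigma_0=q-\Delta_*^2/(2dD\ta)$, which is Eq.~\eqref{eq:exact}.

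\section{Derivation of relations~(\ref{eq:eos}) and~(\ref{eq:einstein})}
\label{app:eos}

The signal $\bm\alpha_1$ has the law of $\bm y^1$, so the task is to compare $\av{\W[\bm\beta_1]}$ with $\av{\W[\bm y^q]}$. We first show that $\W$ depends essentially only on the integrals of its argument over time cells. We then show that these integrals are nearly the same for the two signals. The second step uses the corrector method of homogenization theory \cite{KV,LR}. All errors must be bounded per unit time, since $\tau\to\infty$ is taken first.

We set
\begin{equation}
\omega=\frac{v_0^2}{4D},\qquad K=\omega\ta=\frac{d\Pe^2}4,\qquad \delta=\frac1{\kappa^2\omega},
\end{equation}
where $\kappa\ge1$ is large enough that $\delta\le\ta$. We divide $[0,\tau]$ into $n$ cells of length $\delta$, and write $\bm u^\delta$ for the cellwise average of $\bm u$. We will twice use the following elementary fact. If $\Psi$ is convex on $[-z_0,z_0]$ with $z_0\ge1$, and its values there lie in an interval of length $I$, then
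\begin{equation}
\label{eq:convex}
|\Psi(1)-\Psi(0)|\le I/z_0 .
\end{equation}

\subsection{Two preliminary bounds}

Let $H[\bm y]$ be the relative entropy of a signal with respect to thermal noise on $[0,\tau]$. Then
\begin{equation}
\label{eq:H}
H[\bm y^q]\le5\omega\tau,\qquad H[\bm\beta_1]\le\omega\tau .
\end{equation}
Indeed, by Girsanov's formula and convexity, adding an independent drift $\bm b$ to thermal noise gives a relative entropy of at most $\int\av{|\bm b|^2}\dd t/4D$. The drift in Eq.~\eqref{eq:yq} has mean square at most $5v_0^2$, which proves the first bound. Likewise, the relative entropy of $P$ with respect to $P_{\mathrm{eq}}$ is at most $N\omega\tau$. The $\bm\beta_i$ are functions of the trajectory and are independent thermal noises under $P_{\mathrm{eq}}$. Relative entropy is superadditive with respect to a product measure, so $\sum_iH[\bm\beta_i]\le N\omega\tau$. The second bound follows by permutation symmetry.

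Next, let $X=(v_0^2\delta)^{-1}\int_0^\tau|\bm u-\bm u^\delta|^2\dd t$. We claim that
\begin{equation}
\label{eq:X}
\ln\E e^X\le\tau/\ta .
\end{equation}
Each cell contributes to $\E X$ the amount $1-\delta^{-2}\int_0^\delta\!\int_0^\delta e^{-|t-t'|/\ta}\dd t\,\dd t'\le\delta/(3\ta)$. For ABPs and RTPs, the contributions of the cells to $X$ lie in $[0,1]$. They are independent, by the Markov property and rotation invariance. Thus for every $b>0$
\begin{equation}
\label{eq:Xb}
\ln\E e^{bX}\le(e^b-1)\frac{\tau}{3\ta},
\end{equation}
and $b=1$ gives Eq.~\eqref{eq:X}.

For AOUPs, $X=\sum_k\mu_kZ_k^2$ with independent standard Gaussians $Z_k$. The power spectrum of each component of $\bm u$ at frequency $\nu$ is at most $2\Da/(\nu\ta)^2$. A function of unit $L^2$ norm with zero cell averages has a primitive that vanishes at the cell boundaries, and this primitive has norm at most $\delta/\pi$. Hence
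\begin{equation}
\mu_k\le\frac1{v_0^2\delta}\,\frac{2\Da}{\ta^2}\,\frac{\delta^2}{\pi^2}=\frac{2\delta}{d\pi^2\ta}<\frac14 .
\end{equation}
It follows that $\ln\E e^X=-\frac12\sum_k\ln(1-2\mu_k)\le2\E X\le\tau/\ta$.

\subsection{Coarse-graining in time}

Let $\bm y$ be $\bm\beta_1$ or $\bm y^q$. In the first integral of Eq.~\eqref{eq:W}, replace $\bm u$ by $\bm u^\delta+z(\bm u-\bm u^\delta)$, and call the result $\W_z[\bm y]$. Then $\W_1=\W$, while $\W_0$ depends only on the cell integrals of $\bm y$.

The function $\Psi(z)=\av{\W_z[\bm y]}$ is convex, and Jensen's inequality gives $\Psi\ge-\omega\tau$. For an upper bound we use the entropy inequality $\av{\W_z}\le H[\bm y]+\ln\av{e^{\W_z}}_0$, where $\av{\cdot}_0$ is the average over thermal noise. This average is Gaussian, and $\bm u^\delta$ is orthogonal to $\bm u-\bm u^\delta$. For $|z|\le\kappa$ we obtain
\begin{equation}
\Psi(z)\le H[\bm y]+\ln\E e^{(z^2-1)X/\kappa^2}\le5\omega\tau+\tau/\ta .
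\end{equation}
Equation~\eqref{eq:convex} now yields
\begin{equation}
\label{eq:coarse}
\big|\av{\W[\bm y]}-\av{\W_0[\bm y]}\big|\le\frac{6+1/K}{\kappa}\,\omega\tau .
\end{equation}
This estimate does not depend on $N$, $V$ or $U$.

\subsection{Removing the interaction forces}
\label{app:corrector}

For the rest of this appendix we choose units with $R=D=1$, so that $v_0=\varepsilon$. We assume $v_0\le1$ and $\delta\ge1$, and note that $v_0^2\delta=4/\kappa^2\le4$. The symbol $C$ denotes constants that depend only on the quantities fixed above Eq.~\eqref{eq:eos}. Vectors without a particle index have $Nd$ components.

The passive generator $L=\bm F\cdot\nabla+\nabla^2$ is elliptic on a torus. For every smooth $h$ with Boltzmann average $\eqav h=0$, the equation $L\psi=-h$ therefore has a unique smooth solution with $\eqav\psi=0$. It\^o's formula for the active dynamics gives
\begin{equation}
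\label{eq:ito}
h\,\dd t=\nabla\psi\cdot\bm\alpha\,\dd t-\dd\psi .
\end{equation}
Let $\|\cdot\|$ denote the root-mean-square norm. On any cell, with time measured from its start,
\begin{equation}
\label{eq:avg}
\Big\|\sup_{t\le\delta}\Big|\int_0^th\,\dd t'\Big|\Big\|\le C\sqrt\delta,
\qquad
\Big\|\int_0^\delta h\,\bm v\,\dd t\Big\|\le C .
\end{equation}
For the first bound, Eq.~\eqref{eq:ito} and Doob's inequality give $C(1+v_0\delta+\sqrt\delta)$. For the second, we multiply Eq.~\eqref{eq:ito} by $\bm v$ and integrate by parts,
\begin{equation}
\int_0^\delta h\,\bm v\,\dd t=\int_0^\delta\bm v\,(\nabla\psi\cdot\bm\alpha)\,\dd t-\big[\psi\bm v\big]_0^\delta+\int_0^\delta\psi\,\dd\bm v .
\end{equation}
The first term has norm at most $C(v_0^2\delta+v_0\sqrt\delta)$. The other two have norm at most $Cv_0$, by Eq.~\eqref{eq:v} and $\delta\le\ta$.

Now let $\bm\chi$ solve $L\bm\chi=-\bm F$, and let $J_{ab}=\partial_b\chi_a$. Since $\bm\beta=\bm\alpha+2\bm F$, Eq.~\eqref{eq:ito} gives
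\begin{equation}
\label{eq:beta}
\bm\beta\,\dd t=M\bm\alpha\,\dd t-2\,\dd\bm\chi,\qquad M=1+2J .
\end{equation}
Two integrations by parts against the Boltzmann weight show that $\eqav{\nabla\chi_a\cdot\nabla\chi_b}=\eqav{\chi_aF_b}=-\eqav{J_{ab}}$. In matrix form, $\eqav{JJ^{\mathsf T}}=-\eqav J$. Consequently
\begin{equation}
\label{eq:M}
\eqav{MM^{\mathsf T}}=1,\qquad \eqav M=2\Lambda-1,
\end{equation}
where
\begin{equation}
\Lambda=1+\eqav J=1-\eqav{JJ^{\mathsf T}}=\eqav{(1+J)(1+J)^{\mathsf T}}.
\end{equation}
Thus $0\le\Lambda\le1$. In the passive system $\bm x+\bm\chi$ is a martingale, so $\Lambda$ is the long-time diffusion matrix of that system.

By the symmetry of the cube, the $d\times d$ blocks $\Lambda_{ij}$ are multiples of the identity. The diagonal blocks equal $\lambda$, and the off-diagonal blocks are all equal by permutation symmetry. From $\sum_i\bm F_i=0$ we get $\sum_i\bm\chi_i=0$, and hence $\sum_i\Lambda_{ij}=1$. The off-diagonal blocks therefore equal $(1-\lambda)/(N-1)$. It follows that $(\eqav M\bm v)_1$ is exactly the drift of $\bm y^\lambda$ in Eq.~\eqref{eq:yq}.

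\subsection{Comparison of the two signals}

By Eqs.~\eqref{eq:avg} and~\eqref{eq:beta}, on each cell
\begin{equation}
\label{eq:cell}
\Big\|\int_0^\delta\big[\bm\beta_1-(\eqav M\bm v)_1\big]\dd t-\sqrt2\,\bm m(\delta)\Big\|\le C,
\qquad
\bm m(t)=\int_0^t(M\bm\xi)_1\,\dd t' .
\end{equation}
The process $\bm m$ is a $d$-dimensional martingale, also when we condition on the entire history of $\bm v$. Its quadratic variation is the matrix $Q(t)=\int_0^t(MM^{\mathsf T})_{11}\dd t'$. Let $\varrho$ be the maximum over the cell of the operator norm of $Q(t)-t$. Equations~\eqref{eq:avg} and~\eqref{eq:M} give $\av\varrho\le C\sqrt\delta$.

We now replace $\bm m(\delta)$ by an exactly Gaussian vector. Let $S$ be the first time at which the largest eigenvalue of $Q$ reaches $\delta$, or $S=\delta$ if this does not happen within the cell. With a new, independent standard Gaussian vector $\bm Z$, put
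\begin{equation}
\bm G=\bm m(S)+[\delta-Q(S)]^{1/2}\bm Z .
\end{equation}
The process $\exp[i\bm k\cdot\bm m+\bm k\cdot Q\bm k/2]$ is a bounded martingale up to time $S$. Hence the conditional mean of $e^{i\bm k\cdot\bm G}$, given $\bm v$ and all earlier cells, is $e^{-\delta|\bm k|^2/2}$. The vectors $\bm G$ of different cells are therefore independent Gaussians of covariance $\delta$, and they are independent of $\bm v$. Moreover $S\ge\delta-\varrho$, so that $Q(S)\ge\delta-2\varrho$, while $Q(\delta)\le\delta+\varrho$. This gives
\begin{equation}
\label{eq:couple}
\av{|\bm m(\delta)-\bm G|^2}=\av{\operatorname{tr}[Q(\delta)-Q(S)]+\operatorname{tr}[\delta-Q(S)]}\le5d\av\varrho\le C\sqrt\delta .
\end{equation}

Let $Y$ and $Y'$ be the lists of cell integrals of $\bm\beta_1$ and $\bm y^\lambda$, divided by $\sqrt{4\delta}$. Equations~\eqref{eq:cell} and~\eqref{eq:couple} realize both lists on one probability space, with
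\begin{equation}
\av{|Y-Y'|^2}\le\eta^2n,\qquad \eta=C\delta^{-1/4},\qquad \av{|Y'|^2}\le Cn .
\end{equation}
As a function of such a list, $\W_0$ is convex and satisfies $-n\le-\omega\tau\le\W_0(Y)\le|Y|^2$. The upper bound follows by completing the square in Eq.~\eqref{eq:W}. For $\eta\le1$ we apply Eq.~\eqref{eq:convex} to $\Psi(z)=\av{\W_0(Y'+z(Y-Y'))}$, with $z_0=1/\eta$ and $I\le Cn$. Since $n=\kappa^2\omega\tau$, we find
\begin{equation}
\big|\av{\W_0[\bm\beta_1]}-\av{\W_0[\bm y^\lambda]}\big|\le C\eta\kappa^2\omega\tau .
\end{equation}
We combine this with Eqs.~\eqref{eq:Sigma} and~\eqref{eq:coarse}, using $\sigma_0=4N\omega$ and $\eta\le C(\kappa\varepsilon)^{1/2}$. The result is
\begin{equation}
\label{eq:almost}
\left|\frac\sigma{\sigma_0}-g_N(\lambda)\right|\le C\left(\frac1\kappa+\kappa^{5/2}\varepsilon^{1/2}\right).
\end{equation}
The choice $\kappa=\varepsilon^{-1/7}$ makes both terms equal to $\varepsilon^{1/7}$. For small $\varepsilon$ it also ensures $1\le\delta\le\ta$ and $\eta\le1$, uniformly in $\Pe\ge\Pe_0$.

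\subsection{The swim pressure}
\label{app:pressure}

It remains to replace $\lambda$ by $q$. Stationarity of $\av{\bm\chi_1\cdot\bm v_1}$ gives
\begin{equation}
\label{eq:Fv}
\av{\bm F_1\cdot\bm v_1}=\av{\bm v_1\cdot(J\bm v)_1}-\av{\bm\chi_1\cdot\bm v_1}/\ta .
\end{equation}
The last term is $O(v_0^3)$, because $1/\ta=\omega/K\le Cv_0^2$. For $h$ and $\psi$ as in Eq.~\eqref{eq:ito}, stationarity of $\av{\psi v_av_b}$ gives
\begin{equation}
\av{h\,v_av_b}=\av{(\bm v\cdot\nabla\psi)\,v_av_b}+O(v_0^2/\ta)=O(v_0^3).
\end{equation}
We may thus replace $J$ by $\eqav J=\Lambda-1$ in Eq.~\eqref{eq:Fv}. This yields $\av{\bm F_1\cdot\bm v_1}=(\lambda-1)v_0^2+O(v_0^3)$, which is Eq.~\eqref{eq:einstein}. Appendix~\ref{app:g} shows that $g_N$ exists and is Lipschitz continuous, uniformly in $\Pe$. Equation~\eqref{eq:eos} then follows from Eq.~\eqref{eq:almost}.

\section{Derivation of relations~(\ref{eq:gOU}) and~(\ref{eq:gtent})}
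\label{app:g}

We write $\Omega(q)=\lim_{\tau\to\infty}\av{\W[\bm y^q]}/\tau$, so that $g_N(q)=[\Omega(1)-\Omega(q)]/(4\omega)$.

For AOUPs the limit is given by Eq.~\eqref{eq:WOU}. Since $\av{|\overline{\bm v}_j|^2}=v_0^2s/(s+1)$,
\begin{equation}
g_N(q)=\frac{1-s^{-2}}4\,\frac s{s+1}\left[1-(2q-1)^2-\frac{4(1-q)^2}{N-1}\right].
\end{equation}
This simplifies to Eq.~\eqref{eq:gOU}, from which the properties stated in the main text can be read off.

For ABPs and RTPs we first show that $\Omega$ exists. Fix $\delta$, and let $A_n=\av{\W_0[\bm y^q]}$ for $n$ cells. The transition probability of $\bm u$ across one cell is at least a positive multiple of the uniform distribution. The contribution of that cell to the exponent is at least $-v_0|\int\bm y^q\dd t|/2D-\omega\delta$. Hence $A_{n+n'+1}\ge A_n+A_{n'}-C_\delta$ for some constant $C_\delta$. Fekete's lemma, applied to $A_{n-1}-C_\delta$, shows that $A_n/n$ converges. Equation~\eqref{eq:coarse} with $\kappa\to\infty$ then shows that $\Omega$ exists.

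Because $|\bm u|=v_0$, we have
\begin{equation}
\label{eq:lip}
|\W[\bm y]-\W[\bm y']|\le\frac{v_0}{2D}\int_0^\tau|\bm y-\bm y'|\,\dd t .
\end{equation}
This gives $|g_N(q)-g_N(q')|\le2|q-q'|$ and $|g_N-g_\infty|\le(1-q)/\sqrt{N-1}$.

From now on let $N=\infty$. Then Eq.~\eqref{eq:lip} gives the Lipschitz constant $1$ for $g_\infty$. Convexity of $\W$ makes $g_\infty$ concave. The symmetry $\bm v_1\to-\bm v_1$ gives $g_\infty(q)=g_\infty(1-q)$, so $g_\infty(0)=g_\infty(1)=0$. Therefore
\begin{equation}
\label{eq:sandwich}
g_\infty(\tfrac12)-|q-\tfrac12|\le g_\infty(q)\le\min(q,1-q),
\end{equation}
and it suffices to bound $g_\infty(1/2)$ from below. For this we use cells of length $\delta=b/\omega$, with $b>0$.

The signal $\bm y^{1/2}$ is pure thermal noise, so $\Omega(1/2)\le0$ by Jensen's inequality. For a better bound we split $\bm u$ into $\bm u^\delta$ and $\bm u-\bm u^\delta$. The first part contributes at most $v_0|\int\bm y^{1/2}\dd t|/2D$ per cell, and the mean of this is at most $v_0\sqrt{2dD\delta}/2D$. By Jensen's inequality for the noise average, the second part contributes at most $\ln\E e^{bX}$. With Eq.~\eqref{eq:Xb},
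\begin{equation}
\frac{\Omega(1/2)}\omega\le-1+\sqrt{\frac{2d}b}+\frac{e^b-1}{3K}.
\end{equation}

Next, $\av{\W[\bm y^1]}=H[\bm y^1]$. This is at least the sum of the relative entropies of the individual cell integrals. The mean square of each cell integral exceeds its thermal value by a factor $1+r$, where $r>0$ and
\begin{equation}
\frac{2b}d\left(1-\frac b{3K}\right)\le r\le\frac{2b}d .
\end{equation}
At given mean square, the relative entropy is smallest for an isotropic Gaussian, where it equals $(d/2)[r-\ln(1+r)]$. Thus $\Omega(1)>0$, which by concavity proves that $g_\infty>0$ on $(0,1)$. More precisely,
\begin{equation}
\frac{\Omega(1)}\omega\ge1-\frac b{3K}-\frac d{2b}\ln\left(1+\frac{2b}d\right).
\end{equation}
For large $K$ we choose $b=\frac12\ln K$ and obtain $g_\infty(1/2)\ge1/2-O(1/\sqrt{\ln K})$. Together with Eq.~\eqref{eq:sandwich}, this proves Eq.~\eqref{eq:gtent}.

\section{Derivation of relation~(\ref{eq:cstrong})}
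\label{app:dilute}

We work to first order in $\phi$, keeping only binary collisions between uncorrelated incoming hard particles. As $\Pe\to\infty$ at fixed $\ell/R$, both $v_0R/D$ and $v_0\ta/R$ diverge. Thermal noise and changes of the propulsion are then negligible during a collision. However, $v_0\tau_*\to\sqrt d\,\ell$ stays finite, so the averaging time $\tau_*$ remains comparable to the duration of a collision.

Let $\bm w=\bm v_1-\bm v_2$, let $\bm e$ be the unit vector from particle 2 to particle 1, and let $\theta$ be the angle between $-\bm e$ and $\bm w$. The contact force cancels the normal relative velocity. Hence, as long as $\theta<\pi/2$,
\begin{equation}
\bm F_1=-\bm F_2=\tfrac12w\cos\theta\,\bm e,\qquad 2R\,\dot\theta=w\sin\theta .
\end{equation}
The particles separate at $\theta=\pi/2$. After a time $t$, measured in units of $2R/w$, the angle is $\theta_t=2\arctan[e^t\tan(\theta/2)]$.

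All partners with impact parameter below $2R\sin\theta$ slide through the angle $\theta$, at speed $w\sin\theta$. Flux balance then gives a uniform density $2RN/[(d-1)V]$ per unit area on the forward half of the contact sphere, as known from Refs.~\cite{SB,PW}. The integral of $\cos^2\theta$ against this density is $2^{d-1}\phi/(d-1)$, which equals $2\phi$ for $d=2,3$. The force autocorrelation is therefore
\begin{equation}
\label{eq:FF}
\av{\bm F_1(0)\cdot\bm F_1(t)}=\frac\phi2\left\langle w^2\,k_d\!\left(\frac{wt}{2R}\right)\right\rangle,
\end{equation}
where
\begin{equation}
\label{eq:k}
k_d(t)=\frac{\int_0^{\pi/2}\dd\theta\,\sin^{d-2}\!\theta\,\cos\theta\,\max(\cos\theta_t,0)\cos(\theta_t-\theta)}
{\int_0^{\pi/2}\dd\theta\,\sin^{d-2}\!\theta\,\cos^2\theta}.
\end{equation}

Exchange symmetry gives $-\av{\bm F_1\cdot\bm v_1}=-\frac12\av{\bm F_1\cdot\bm w}=\frac\phi2\av{w^2}=\phi v_0^2$. Thus $q=1-\phi$, the known first-order reduction of the swim pressure \cite{Takatori}. Furthermore, $\av{|\overline{\bm F}_1|^2}$ is the average of Eq.~\eqref{eq:FF} over an exponentially distributed time $t=z\tau_*$. The components of $\bm w$ are Gaussian with variance $2\Da/\ta$. Writing $w=\zeta\sqrt{2\Da/\ta}$, we have $w\tau_*/2R\to\zeta\ell/(\sqrt2R)$, and the weight $w^2$ turns the distribution of $\zeta$ into $\pi_d$. We insert these expressions into Eq.~\eqref{eq:force}. To leading order $\sigma_0\phi=d\Vp N\pa/(\kB T\ta)$, and Eq.~\eqref{eq:cstrong} follows.

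Both time-dependent factors in Eq.~\eqref{eq:k} decrease wherever the integrand is nonzero. Hence $k_d$ falls strictly from $1$ to $0$, and $c_d$ rises strictly from $0$ to $d$. The initial slopes are $k_2'(0)=-4/(3\pi)$ and $k_3'(0)=-3/4$. The means of $\zeta/\sqrt2$ are $3\sqrt\pi/4$ for $d=2$ and $8/(3\sqrt\pi)$ for $d=3$. These values give the small-$\ell$ behavior quoted in the main text.

The integrals in Eq.~\eqref{eq:k} are elementary. With $c=\cosh t$ and $j=\cosh t-\cos\theta\sinh t$,
\begin{equation}
\cos\theta\cos\theta_t=\frac{c\,(j+1/j)-c^2-1}{c^2-1},
\qquad
\cos(\theta_t-\theta)=\frac{j+1/j-c+1}{c+1},
\end{equation}
and the range of integration is $\cos\theta>\tanh t$. This yields the following values.
\begin{center}
\begin{tabular}{c|cccccc}
$t$ & 0.5 & 1 & 1.5 & 2 & 2.5 & 3\\ \hline
$k_2$ & 0.728 & 0.457 & 0.271 & 0.159 & 0.094 & 0.056\\
$k_3$ & 0.559 & 0.231 & 0.083 & 0.029 & 0.010 & 0.004
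\end{tabular}
\end{center}
For $\ell^2=4R^2/3$ we apply Simpson's rule to these values, continued with an exponential tail, and a three-point rule in $\ln\zeta$. The double integral in Eq.~\eqref{eq:cstrong} comes out as approximately $0.48$ for $d=2$ and $0.32$ for $d=3$, which gives the estimates~\eqref{eq:numbers}.

\end{document}
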